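\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\e{\varepsilon}
\def\jp#1{{\left\langle{#1}\right\rangle}}
\def\n#1{{\left\|{#1}\right\|}}
\def\abs#1{{\left|{#1}\right|}}
\def\supp{\operatorname{supp}}
\def\Op{\operatorname{Op}}

\title[Optimal regularity for Fourier integral operators]
{Optimal regularity in the $L^2$-boundedness theorems
for Fourier integral operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine how smooth the phase of a non-degenerate Fourier integral
operator must be for $L^2$-boundedness. Global boundedness on $\R^n$ holds
if the mixed Hessian has H\"older smoothness greater than $\max(0,n/2-1)$
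in each of the two variables, and it fails at this exponent. We also find
the exact range of weighted estimates, the exact decay
$\lambda^{-\min(n/2,r-1)}$ in H\"ormander's theorem for $C^r$ phases,
and the threshold in the theorem of Eskin and H\"ormander for homogeneous
phases. Upper and lower bounds on the mixed Hessian alone give no universal
rate of decay, even in dimension one.
\end{abstract}
\maketitle

\section{Introduction}
This paper concerns the Fourier integral operators
\begin{equation}\label{T}
Tu(x)=\int_{\R^n}\int_{\R^n}e^{i(x\cdot\xi+\varphi(\xi,y))}
a(x,\xi,y)u(y)\,dyd\xi
\end{equation}
and the oscillatory integral operators
\begin{equation}\label{I}
I(\varphi,a)u(x)=\int_{\R^n}e^{i\varphi(x,y)}a(x,y)u(y)\,dy.
\end{equation}
When the amplitude in \eqref{T} does not depend on $x$, the first operator
is the second one followed by a Fourier transform. The phase $\varphi$ is
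real, and its mixed Hessian $H=\partial_x\partial_y\varphi$ satisfies the
graph condition
\begin{equation}\label{graph}
\abs{\det H(x,y)}\geq c>0.
\end{equation}

For smooth phases, the local $L^2$-theory is due to Eskin \cite{E} and
H\"ormander \cite{H1,H2}, and the global theory to Asada and Fujiwara
\cite{AF} and Kumano-go \cite{Ku}. Ruzhansky and Sugimoto \cite{RS1}
dispensed with bounds on the pure second derivatives of $\varphi$ and
proved weighted estimates. This is what is needed for the canonical
transforms used in smoothing problems; see also \cite{RS2}. They aimed at
assumptions as weak as those known for pseudo-differential operators. Their
theorem for \eqref{I} uses $2n+1$ derivatives of $H$ and of $a$.

For pseudo-differential operators, where $\varphi=x\cdot y$, the minimal
smoothness has long been known. After the work of Calder\'on and
Vaillancourt \cite{CV}, Cordes \cite{Co} showed that smoothness of order
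greater than $n/2$ in each variable is enough. Order $n/2$ is not enough
(Coifman and Meyer \cite{CM}), and Sugimoto \cite{Su} gave limiting results
in Besov spaces.

To our knowledge, the same question for the phase has remained unanswered.
The closest results are those of Boulkhemair \cite{B1,B2}, in which the
amplitude and the second derivatives of the phase lie in a uniformly local
Sobolev algebra or in Sj\"ostrand's algebra. There the Hessian has to be as
smooth as the amplitude. Dos Santos Ferreira and Staubach \cite{DS} allow
phases which are rough in space and smooth in frequency, at the cost of a
negative order. Szeftel \cite{Sz} treats a particular rough phase arising
from the Einstein equations. For scalar integrals of limited smoothness see
Oh and Lee \cite{OL}, and for global estimates with degenerate phases see
Kang and Kim \cite{KK}.

We answer the question in all dimensions. Write $\Lambda^{s,s}$ for the
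space of bounded functions of $(x,y)$ with mixed H\"older--Zygmund
smoothness $s$ in $x$ and $s$ in $y$ (see Section 2), and put
\[
s_n=\max\left(0,\frac n2-1\right).
\]
The following statement combines Theorems \ref{global} and \ref{sharp}.

\begin{theorem}\label{main}
Assume that \eqref{graph} holds on $\R^n\times\R^n$, and that
\[
H\in\Lambda^{s,s},\quad a\in\Lambda^{\sigma,\sigma}
\qquad\text{with}\qquad s>s_n,\quad\sigma>n/2.
\]
Then $I(\varphi,a)$ is bounded on $L^2(\R^n)$. In every dimension this is
false for $s=s_n$, even when $a=1$ and $H$ has unlimited smoothness in one
of the two variables. Here smoothness of order $0$ means boundedness.
\end{theorem}

No bound on $\partial_x^2\varphi$ or $\partial_y^2\varphi$ is required.
For $n\leq2$, any positive H\"older exponent of $H$ suffices. In terms of
whole derivatives, for $n\geq2$ it is enough that
\[
\partial_x^\alpha\partial_y^\beta\varphi\in L^\infty
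\quad(1\leq|\alpha|,|\beta|\leq[n/2]+1),\qquad
\partial_x^\alpha\partial_y^\beta a\in L^\infty
\quad(|\alpha|,|\beta|\leq[n/2]+1).
\]
So it is the phase itself, and not its Hessian, which has to satisfy the
condition of Cordes. The number $[n/2]+1$ cannot be lowered. For $n=1$ the
same statement is false, and a Cantor set construction shows that the
failure is by a power of the frequency (Theorem \ref{cantor}).

The difficulty is that the rough part of the phase cannot be moved into
the amplitude. Since only $H$ is controlled, the part of $\varphi$ with
frequency $\mu$ in $x$ may grow linearly in $y$, however large $\mu$ is.
We therefore restore the frequencies of $\varphi$ one dyadic block at a
time. At frequency $\mu$, the operator is almost diagonal with respect to
cubes of side about $\mu$ in $y$. On each such cube the new block is a small
Schur multiplier, once a function of $x$ has been removed. The norm changes
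by a factor $1+O(\mu^{-\eta})$, and the product of these factors converges.
Two classical ideas enter here: the IMS localization formula
\cite[Section 3.1]{CFKS}, and the Sobolev criterion for Schur multipliers
of Birman and Solomyak \cite{BS}.

The paper is arranged as follows. Section 2 contains the global estimate.
In Section 3 we prove weighted estimates for \eqref{T}. They contain
\cite[Theorem 1.1]{RS1} as the case of unlimited smoothness. Section 4
shows that the assumptions and the range of weights are optimal.

In Section 5 we apply the method to the two classical local theorems. For
$C^r$ phases with $r>2$, we obtain
\[
\n{I(\lambda\varphi,a)}_{L^2\to L^2}\leq C\lambda^{-\min(n/2,\,r-1)},
\]
and the exponent is best possible. For homogeneous phases the threshold
drops from $s_n$ to $s_{n-1}$, and no smoothness of $H$ in the frequency
variable is needed. In particular, in $\R^3$ the theorem of Eskin and
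H\"ormander holds for phases of class $C^{2+\e}$.

\section{Global $L^2$-estimates}
Positive constants $C$ and $c$ may change from line to line. A norm
$\n{\cdot}$ without a subscript is an operator norm between $L^2$-spaces,
and $1_B$ is the characteristic function of $B$.

Fix an even real function $\Theta\in C_0^\infty(\R^n)$ which equals $1$ for
$|\zeta|\leq1$ and $0$ for $|\zeta|\geq2$. Put $\Phi_1=\Theta$ and
$\Phi_\mu(\zeta)=\Theta(\zeta/\mu)-\Theta(2\zeta/\mu)$ for $\mu=2,4,8,\dots$,
and let
\[
S_\mu=\Theta(D/\mu),\qquad P_\mu=\Phi_\mu(D).
\]
A superscript indicates the variable on which these operators act. For
$s>0$ we define
\[
\n{h}_{\Lambda^s}=\sup_\mu\mu^s\n{P_\mu h}_{L^\infty},\qquad
\n{h}_{\Lambda^{s,s}}=\sup_{\mu,\nu}(\mu\nu)^s
\n{P^x_\mu P^y_\nu h}_{L^\infty}.
\]
For non-integer $s$, the space $\Lambda^s$ is the H\"older space $C^s$
(see \cite{Tr}). For an integer $k$, the space $\Lambda^{k,k}$ contains all
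$h$ with $\partial_x^\alpha\partial_y^\beta h\in L^\infty$ for
$|\alpha|,|\beta|\leq k$. Since $\Phi_\mu$ is supported in an annulus when
$\mu\geq2$, we have
\begin{equation}\label{bern}
P_\mu h=\mu^{-1}\sum_{j=1}^nk_{\mu,j}*P_\mu\partial_jh,
\qquad\n{k_{\mu,j}}_{L^1}\leq C,
\end{equation}
for functions $h$ of polynomial growth.

We call $\varphi$ a \emph{phase of class $s$} if it is a real $C^1$-function
on $\R^n\times\R^n$, the entries of $H$ belong to $\Lambda^{s,s}$, and
\eqref{graph} holds at every point.

\begin{theorem}\label{global}
Let $s>s_n$ and $\sigma>n/2$, and let $\varphi$ be a phase of class $s$.
Then
\[
\n{I(\varphi,a)}\leq C\n{a}_{\Lambda^{\sigma,\sigma}},
\]
where $C$ depends only on $n,s,\sigma$, $\n{H}_{\Lambda^{s,s}}$ and the
constant in \eqref{graph}.
\end{theorem}

\begin{rem}
It is not enough to impose \eqref{graph} on $\supp a$, as is done in
\cite[Theorem 2.1]{RS1}. Take $n=1$, $\varphi=\sin x\sin y$ and
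$a=\chi(x)\chi(y)$, where $\chi\neq0$ is smooth, $2\pi$-periodic and
supported near $2\pi\Z$. The kernel is periodic in each variable, so the
operator is unbounded.
\end{rem}

We prepare three lemmas. In the first two, the variable $y$ carries either
Lebesgue measure or counting measure on a finite subset of $\R^n$.

Let $B$ have finite measure, and let $b(x,y)$ be bounded on $\R^n\times B$.
We denote by $\gamma_B(b)$ its Schur multiplier norm. This is the least
constant such that
\[
\n{\Op(bK)}\leq\gamma_B(b)\n{\Op(K)}
\]
for all bounded measurable $K$, where $\Op(K):L^2(B)\to L^2(\R^n)$ is the
operator with kernel $K$. The norm $\gamma_B$ is submultiplicative, and
\begin{equation}\label{alg}
\gamma_B\big(v(x)w(y)\big)\leq\n{v}_{L^\infty}\n{w}_{L^\infty},
\qquad\gamma_B(e^{ib}-1)\leq e^{\gamma_B(b)}-1.
\end{equation}

\begin{lem}\label{schur}
{\rm(1)} Suppose $B$ is a disjoint union of $k$ sets on each of which $b$
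is independent of $y$. Then $\gamma_B(b)\leq\sqrt k\,\n{b}_{L^\infty}$.

{\rm(2)} Let $B$ be a cube with side $L\geq1$ and centre $y_B$, and let
$\tau>n/2$ be a non-integer. Then
\[
\gamma_B(b)\leq CL^\tau\sup_x\n{b(x,\cdot)}_{\Lambda^\tau}.
\]
If also $\tau>1$, then
\[
\gamma_B\big(b-b(\cdot,y_B)\big)\leq
CL^\tau\sup_x\n{\partial_yb(x,\cdot)}_{\Lambda^{\tau-1}}.
\]
\end{lem}

\begin{proof}
In (1) we have $\Op(bK)u=\sum_jb_j(x)\Op(K)(1_{B_j}u)$, and
$\sum_j\n{1_{B_j}u}_{L^2}\leq\sqrt k\n{u}_{L^2}$.

In (2), call the multiplier in question $\tilde b$ and the right hand side
$A$. Take $\chi\in C_0^\infty((-\pi,\pi)^n)$ equal to $1$ on
$[-1/2,1/2]^n$. In both cases, the function
$z\mapsto\chi(z)\tilde b(x,y_B+Lz)$ has $C^\tau$-norm at most $CA$. Hence
its Fourier coefficients satisfy
\[
\sum_{l\in\Z^n}\jp{l}^{2t}|c_l(x)|^2\leq CA^2
\]
for a fixed $t\in(n/2,\tau)$. Put $u_l(y)=e^{il\cdot(y-y_B)/L}u(y)$. Then
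\[
|\Op(\tilde bK)u(x)|^2=\Big|\sum_lc_l(x)\Op(K)u_l(x)\Big|^2
\leq CA^2\sum_l\jp{l}^{-2t}|\Op(K)u_l(x)|^2.
\]
Integration in $x$ gives the result, since $2t>n$.
\end{proof}

The next lemma localizes an operator to cubes. It is essential that the
constant in front of the main term is close to $1$.

\begin{lem}\label{local}
Let $U$ be a bounded operator between $L^2$-spaces, let $R$ and $M$ be
positive integers, and put $Q_j=R(j+[0,1)^n)$ for $j\in\Z^n$. Then
\[
\n{U}^2\leq\Big(1+\frac CM\Big)\sup_B\n{U1_B}^2
+\sum_{|e|_\infty\geq2}\sup_j\n{1_{Q_j}U^*U1_{Q_{j+e}}},
\]
where $B$ runs over the cubes of side $MR$, and $e$ over $\Z^n$.
\end{lem}

\begin{proof}
Put $G=U^*U$, $A=\sup_B\n{U1_B}$ and $G_e=\sum_j1_{Q_j}G1_{Q_{j+e}}$. The
norm of $G_e$ is the supremum of the norms of its terms, and so it is at
most $A^2$.

There are $M^n$ ways to group the $Q_j$ into a grid of cubes $B$ of side
$MR$. For each grid, $\sum_B1_BG1_B$ has norm at most $A^2$. The average of
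these operators over all grids is $\sum_ep_eG_e$, where
$p_e=\prod_i(1-|e_i|/M)_+$. Since $G=\sum_eG_e$ as a form on compactly
supported functions, we get
\[
\n{G}\leq A^2+\sum_e(1-p_e)\n{G_e}.
\]
Finally, $1-p_e\leq n/M$ when $|e|_\infty\leq1$.
\end{proof}

The third lemma is a quantitative form of the classical argument for
smooth phases, as in \cite{AF,RS1}.

\begin{lem}\label{smooth}
Let $\mu\geq1$ be real. Suppose that $\varphi$ and $a$ are smooth, that
\eqref{graph} holds everywhere, and that
$|\partial_{x,y}^\alpha H|+|\partial_{x,y}^\alpha a|\leq C_\alpha\mu^{|\alpha|}$
for all $\alpha$. Put $I=I(\varphi,a)$. For unit cubes $Q,Q'$ at distance
$d$, and for all $N$, we have
\[
\n{1_QI^*I1_{Q'}}\leq C_N\mu^n(1+d/\mu)^{-N}.
\]
Consequently $\n{I}\leq C\mu^n$.
\end{lem}

\begin{proof}
By Hadamard's theorem \cite[Theorem 1.22]{Sc}, a $C^1$-map of $\R^n$ whose
differential has a uniformly bounded inverse is a global diffeomorphism.
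Its inverse is then Lipschitz. Therefore
\begin{equation}\label{bilip}
|\partial_x\varphi(x,y)-\partial_x\varphi(x,y')|\geq c|y-y'|.
\end{equation}
The $x$-derivatives of $\varphi(x,y)-\varphi(x,y')$ of order $k\geq1$ are
$O(\mu^{k-1}|y-y'|)$. If $g$ is a translate of a fixed function in
$C_0^\infty$, integration by parts gives
\begin{equation}\label{ibp}
\abs{\int e^{i(\varphi(x,y')-\varphi(x,y))}\overline{a(x,y)}a(x,y')g(x)\,dx}
\leq C_N\Big(1+\frac{|y-y'|}\mu\Big)^{-N}.
\end{equation}
The same holds with the roles of $x$ and $y$ exchanged.

Take integer translates $g_j$ of a real bump function with
$\sum_jg_j^2=1$. Let $\psi,\psi'$ be translates of a fixed real bump
function, equal to $1$ on $Q,Q'$ respectively. Put $U_j=g_jI\psi$ and
$V_j=g_jI\psi'$. These operators are uniformly bounded, and \eqref{ibp}
yields
\[
\n{U_j^*V_j}\leq C_N(1+d/\mu)^{-N},\qquad
\n{U_jU_l^*}+\n{V_jV_l^*}\leq C_N(1+|j-l|/\mu)^{-N}.
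\]
Thus $A_j=U_j^*V_j$ satisfies
\[
\n{A_j^*A_l}+\n{A_jA_l^*}\leq
C_N\min\left\{(1+d/\mu)^{-2N},(1+|j-l|/\mu)^{-N}\right\}.
\]
For $N>4n$, the Cotlar--Stein lemma \cite[Chapter VII]{St} bounds every
finite sum of the $A_j$ by $C_N\mu^n(1+d/\mu)^{-N/2}$. The case $\psi=\psi'$
shows that $I\psi$ is bounded. Then $\sum_jA_j$ converges weakly to
$\psi I^*I\psi'$, which proves the first assertion. Summation over a grid
of unit cubes gives $\n{I^*I}\leq C\mu^{2n}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{global}]
Let $\n{a}_{\Lambda^{\sigma,\sigma}}=1$. Subtracting
$\varphi(x,0)+\varphi(0,y)-\varphi(0,0)$ from the phase changes the operator
by unitary factors only. So we may assume $|\varphi(x,y)|\leq C|x||y|$. Put
\[
\varphi_{\mu,\nu}=S^x_\mu S^y_\nu\varphi,\qquad
a_{\mu,\nu}=S^x_\mu S^y_\nu a.
\]
The mixed Hessian of $\varphi_{\mu,\nu}$ differs from $H$ by
$O(\min(\mu,\nu)^{-s})$. Hence it satisfies \eqref{graph}, with a smaller
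constant, when $\mu,\nu\geq\mu_0$. By Lemma \ref{smooth} the numbers
\[
A_{\mu,\nu}=\n{I(\varphi_{\mu,\nu},a_{\mu,\nu})}+\n{I(\varphi_{\mu,\nu},1)}
\]
are then finite, and $A_{\mu_0,\mu_0}\leq C$. We claim that, for some
$\eta>0$,
\begin{equation}\label{step}
A_{2\mu,\nu}\leq(1+C\mu^{-\eta})A_{\mu,\nu}+C\mu^{-1}
\qquad(\mu,\nu\geq\mu_0,\ \nu\leq2\mu).
\end{equation}

Since $1+s_n=\max(1,n/2)$, we can choose non-integers $\tau,\tau'$ with
\begin{equation}\label{tau}
\max(1,n/2)<\tau<1+s,\qquad n/2<\tau'<\sigma.
\end{equation}
Then we choose $\eta>0$ with $(1+2\eta)\tau\leq1+s-\eta$ and
$(1+2\eta)\tau'\leq\sigma-\eta$. Put
\[
R=\lceil\mu^{1+\eta}\rceil,\qquad M=\lceil\mu^\eta\rceil,\qquad
L=MR\leq C\mu^{1+2\eta}.
\]

Let $U$ be either of the two operators in $A_{2\mu,\nu}$. Splitting $Q_j$
and $Q_{j+e}$ into unit cubes, we obtain from Lemma \ref{smooth}
\[
\n{1_{Q_j}U^*U1_{Q_{j+e}}}\leq C_NR^{2n}\mu^n(\mu^\eta|e|)^{-N}
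\qquad(|e|_\infty\geq2).
\]
For large $N$ the sum over these $e$ is $O(\mu^{-2})$. So Lemma \ref{local}
gives
\begin{equation}\label{cubes}
\n{U}\leq(1+C\mu^{-\eta})\sup_B\n{U1_B}+C\mu^{-1},
\end{equation}
where $B$ runs over the cubes of side $L$.

Next we consider the increments
\[
\e=\varphi_{2\mu,\nu}-\varphi_{\mu,\nu}=P^x_{2\mu}S^y_\nu\varphi,\qquad
d=a_{2\mu,\nu}-a_{\mu,\nu}=P^x_{2\mu}S^y_\nu a.
\]
Applying \eqref{bern} in $x$ to $\partial_y\varphi$, and using the
definition of the mixed norms, we have
\begin{equation}\label{incr}
\sup_x\n{\partial_y\e(x,\cdot)}_{\Lambda^s}\leq C\mu^{-1-s},\qquad
\sup_x\n{d(x,\cdot)}_{\Lambda^\sigma}\leq C\mu^{-\sigma}.
\end{equation}
For a cube $B$ as above, put $b(x,y)=\e(x,y)-\e(x,y_B)$. By Lemma
\ref{schur} (2),
\begin{equation}\label{small}
\gamma_B(b)+\gamma_B(d)\leq C\big(L^\tau\mu^{-1-s}+L^{\tau'}\mu^{-\sigma}\big)
\leq C\mu^{-\eta}.
\end{equation}
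Now
\[
e^{i\varphi_{2\mu,\nu}}a_{2\mu,\nu}
=e^{i\e(x,y_B)}\,e^{ib}\,e^{i\varphi_{\mu,\nu}}(a_{\mu,\nu}+d),
\]
and the first factor on the right is a unimodular function of $x$. By
\eqref{alg},
\[
\n{I(\varphi_{2\mu,\nu},a_{2\mu,\nu})1_B}\leq e^{\gamma_B(b)}
\big(\n{I(\varphi_{\mu,\nu},a_{\mu,\nu})}
+\gamma_B(d)\n{I(\varphi_{\mu,\nu},1)}\big).
\]
In the same way,
$\n{I(\varphi_{2\mu,\nu},1)1_B}\leq e^{\gamma_B(b)}\n{I(\varphi_{\mu,\nu},1)}$.
These two bounds, \eqref{cubes} and \eqref{small} prove \eqref{step}.

The assumptions are symmetric in $x$ and $y$, and transposing a kernel does
not change the operator norm. Hence \eqref{step} also holds with the two
indices exchanged. Passing from $(\mu,\mu)$ to $(2\mu,\mu)$ and then to
$(2\mu,2\mu)$, we obtain
\[
A_{2\mu,2\mu}\leq(1+C\mu^{-\eta})A_{\mu,\mu}+C\mu^{-1}.
\]
Both $\mu^{-\eta}$ and $\mu^{-1}$ are summable over dyadic $\mu$, so
$\sup_\mu A_{\mu,\mu}\leq C$. Finally, $\varphi_{\mu,\mu}\to\varphi$ and
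$a_{\mu,\mu}\to a$ locally uniformly. Testing on compactly supported
functions, we conclude that $\n{I(\varphi,a)}\leq C$.
\end{proof}

\section{Weighted $L^2$-estimates}
Let $L^2_m$ be the space of functions $u$ with $\jp{x}^mu\in L^2(\R^n)$,
where $\jp{x}=(1+|x|^2)^{1/2}$. For $u\in C_0^\infty$, the integral
\eqref{T} is defined by inserting $\Theta(\xi/\rho)$ and letting
$\rho\to\infty$. The proof below shows that the limit exists in $L^2_{loc}$.

\begin{theorem}\label{weighted}
Let $s>s_n$ and $\sigma>n/2$. Let $\varphi(\xi,y)$ be a phase of class $s$
with $\partial_\xi\varphi(\cdot,0)\in\Lambda^s$, and assume that
\[
\n{\partial_x^\alpha a(x,\cdot,\cdot)}_{\Lambda^{\sigma,\sigma}}
\leq C\jp{x}^{-|\alpha|}\qquad(|\alpha|\leq n+1).
\]
Then the operator \eqref{T} is bounded on $L^2_m$ whenever
\begin{equation}\label{range}
\max(s_n-s,\,n/2-\sigma)<m<\min(s+1,\,\sigma).
\end{equation}
\end{theorem}

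The range \eqref{range} is optimal (Remark \ref{weights}). We make no such
claim for the number $n+1$. The proof rests on an estimate for \eqref{I},
in which we again call the first variable $x$.

\begin{lem}\label{offdiag}
Let $\varphi$ and $m$ be as in Theorem \ref{weighted}, and let
$\n{a}_{\Lambda^{\sigma,\sigma}}\leq1$. There are $C_1,\delta>0$ such that
\[
(\lambda/R)^m\n{P_\lambda I(\varphi,a)\Phi_R}\leq C\max(\lambda,R)^{-\delta}
\]
for all dyadic $\lambda,R$ with $\lambda/R\notin[C_1^{-1},C_1]$. Here
$\Phi_R$ acts by multiplication.
\end{lem}

\begin{proof}
We may assume $\varphi(0,y)=0$. By \eqref{range}, we can choose
$\tau,\tau'$ as in \eqref{tau} and $\eta>0$ so that the numbers
$r=(1-\eta)(1+s)$ and $r'=(1-\eta)\sigma$ satisfy
\begin{equation}\label{choice}
\tau<r,\quad\tau-r<m<r,\qquad\tau'<r',\quad\tau'-r'<m<r'.
\end{equation}
Put $\kappa=\max(\lambda,R)$, and take the dyadic number
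$\mu\in[\kappa^{1-\eta},2\kappa^{1-\eta})$. Let $\varphi_\mu=S^x_\mu\varphi$
and $a_\mu=S^x_\mu a$. If $C_1$ is large, then $\varphi_\mu$ is a phase of
class $s$ with uniform constants. Let $B$ be the cube of side $4R$ centred
at the origin.

We first replace $\varphi,a$ by $\varphi_\mu,a_\mu$. Summing the dyadic
blocks as in \eqref{incr}, we see that $\e=\varphi-\varphi_\mu$ satisfies
\[
|\e(x,0)|+\n{\partial_y\e(x,\cdot)}_{\Lambda^s}\leq C\mu^{-1-s}.
\]
Lemma \ref{schur} gives $\gamma_B(\e)\leq CR^\tau\kappa^{-r}\leq C$, and
also $\gamma_B(a-a_\mu)\leq CR^{\tau'}\kappa^{-r'}$. We have
\[
e^{i\varphi}a-e^{i\varphi_\mu}a_\mu
=e^{i\varphi}(a-a_\mu)+(1-e^{-i\e})e^{i\varphi}a_\mu.
\]
So Theorem \ref{global} and \eqref{alg} yield
\begin{equation}\label{approx}
\n{\big(I(\varphi,a)-I(\varphi_\mu,a_\mu)\big)\Phi_R}
\leq C\big(R^\tau\kappa^{-r}+R^{\tau'}\kappa^{-r'}\big).
\end{equation}
The quantity $(\lambda/R)^mR^\tau\kappa^{-r}$ is at most
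$\kappa^{\max(m,\tau)-r}$ if $\kappa=\lambda$, and at most
$\kappa^{\tau-r+\max(0,-m)}$ if $\kappa=R$. Both exponents are negative by
\eqref{choice}. The other term in \eqref{approx} is treated in the same way.

It remains to show that
$\n{P_\lambda I(\varphi_\mu,a_\mu)\Phi_R}\leq C_N\kappa^{-N}$ for all $N$.
Let $k_\lambda$ be the convolution kernel of $P_\lambda$. Our operator is
$I(\varphi_\mu,b)$, where
\[
b(x,y)=\Phi_R(y)\int k_\lambda(z)
e^{i(\varphi_\mu(x-z,y)-\varphi_\mu(x,y))}a_\mu(x-z,y)\,dz.
\]
Inserting the factor $\Theta(z/\kappa)$ changes $b$ by $O(\kappa^{-N})$.
After doing so, we write $k_\lambda$ as a Fourier integral over
$\zeta\in\supp\Phi_\lambda$. By \eqref{bilip} and the boundedness of
$\partial_x\varphi(\cdot,0)$,
\[
c|y|-C\leq|\partial_x\varphi_\mu(x,y)|\leq C\jp{y}.
\]
Hence, if $C_1$ is large and $y\in\supp\Phi_R$, the $z$-gradient of
$z\cdot\zeta+\varphi_\mu(x-z,y)$ has size at least $c\kappa$. Its
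derivatives of order $j$ are $O(\kappa\mu^j)$. Each integration by parts in
$z$ therefore gains $\mu/\kappa\leq2\kappa^{-\eta}$, and we obtain
$|b|\leq C_N\kappa^{-N}$.

On the other hand, the $y$-gradient of
$\varphi_\mu(x-z,y)-\varphi_\mu(x,y)$ has $\Lambda^s$-norm $O(|z|)$. It
follows that $\sup_x\n{b(x,\cdot)}_{\Lambda^t}\leq C$ for every non-integer
$t\in(n/2,\min(\sigma,1+s))$. Interpolating this with the pointwise bound,
we get $\sup_x\n{b(x,\cdot)}_{\Lambda^{t'}}\leq C_N\kappa^{-N}$ for
$n/2<t'<t$. Thus $\gamma_B(b)\leq C_N\kappa^{-N}$ by Lemma \ref{schur}.
Since $\n{I(\varphi_\mu,1)}\leq C$, the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem \ref{weighted}]
We separate the variable $x$ by a Fourier series, as in \cite{RS1}. Take
cut-offs $\tilde\Phi_\lambda$ equal to $1$ on $\supp\Phi_\lambda$, with
derivatives of order $j$ bounded by $C_j\lambda^{-j}$. We take them
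supported in $\lambda/4\leq|x|\leq3\lambda$, or in $|x|\leq3$ if
$\lambda=1$. On $[-\pi\lambda,\pi\lambda]^n$ we have
\[
\tilde\Phi_\lambda(x)a(x,\xi,y)=\sum_{l\in\Z^n}e^{il\cdot x/\lambda}
a_{\lambda,l}(\xi,y),\qquad
\n{a_{\lambda,l}}_{\Lambda^{\sigma,\sigma}}\leq C\jp{l}^{-n-1}.
\]
Denoting the Fourier transform by $F$, we obtain
\[
\Phi_\lambda Tu=(2\pi)^n\sum_le^{il\cdot x/\lambda}
F^{-1}P_\lambda I(\varphi,a_{\lambda,l})u.
\]
By Theorem \ref{global} the series converges absolutely in $L^2$. This also
justifies the removal of the cut-off in $\xi$.

Consider the matrix with entries $(\lambda/R)^m\n{\Phi_\lambda T\Phi_R}$.
By Theorem \ref{global} its entries are bounded in the band
$C_1^{-1}\leq\lambda/R\leq C_1$. By Lemma \ref{offdiag} they are summable
outside the band. So the matrix is bounded on $\ell^2$. Since
$u=\sum_R\Phi_R\tilde\Phi_Ru$, it follows that $T$ is bounded on $L^2_m$.
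\end{proof}

\section{Sharpness of the assumptions}
In this section $\Lambda^0$ stands for $L^\infty$.

\begin{theorem}\label{sharp}
For every $n\geq1$ there is a real $\varphi\in C^\infty(\R^n\times\R^n)$
which satisfies \eqref{graph} everywhere and
\[
\sup_y\n{\partial_y^\beta H(\cdot,y)}_{\Lambda^{s_n}}<\infty
\qquad\text{for all $\beta$},
\]
but for which $I(\varphi,1)$ is not bounded on $L^2(\R^n)$.
\end{theorem}

For $n\geq2$ we shall place the symbol of Coifman and Meyer \cite{CM} in
the phase. For $n=1$ that example does not reach the threshold, and the
obstruction is of a different kind: it involves all scales at once. The
lack of decay when the mixed Hessian is bounded only from below is
discussed by Carbery, Christ and Wright \cite{CCW}. For upper bounds on
Cantor sets, see Dyatlov and Jin \cite{DJ}. The next theorem shows that
two-sided bounds on the Hessian give no universal exponent.

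\begin{theorem}\label{cantor}
Let $n=1$ and $\delta>0$. There are $K>1$, a sequence $\lambda\to\infty$,
and smooth real phases $\varphi_\lambda$ with
$K^{-1}\leq\partial_x\partial_y\varphi_\lambda\leq K$ on $\R^2$, such that
\[
\n{I(\lambda\varphi_\lambda,1_{[0,1]^2})}\geq\tfrac12\lambda^{-\delta}.
\]
\end{theorem}

\begin{proof}
Take an odd integer $q\geq3$ with $q^\delta\geq4$. Put $c_0=1/(4q)$ and
$\lambda=q^k$, $k\geq1$. Let $X\subset[0,1]$ consist of the numbers
\[
x=x_1+\dots+x_{k+1},\qquad
x_i\in q^{-i}\{0,2,\dots,q-1\}\ \ (i\leq k),\qquad0\leq x_{k+1}\leq q^{-k}.
\]
This is the $k$-th stage of a Cantor set. Its measure is at least $2^{-k}$,
and its gaps $J$ have lengths $q^{-1},\dots,q^{-k}$.

Fix a smooth $\beta$ with $0\leq\beta'\leq2$ and $\supp\beta'\subset(0,1)$,
which increases from $0$ to $1$. For each gap put
$\beta_J(x)=\beta((x-\inf J)/|J|)$. On $X$ this function takes only the
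values $0$ and $1$.

For $i\leq k$, the function $x_i$ vanishes on the first component of $X$,
and it changes only across gaps of length at least $q^{-i}$. So it is a
linear combination of the corresponding $\beta_J$. Hence there are real
numbers $\kappa_{JJ'}$ such that, on $X\times X$,
\[
\sum_{i+j\leq k}x_iy_j=\sum_{|J||J'|\geq1/\lambda}
\kappa_{JJ'}\beta_J(x)\beta_{J'}(y).
\]
Choose $\theta_{JJ'}\in[0,2\pi)$ congruent to $-c_0\lambda\kappa_{JJ'}$
modulo $2\pi$, and define
\begin{equation}\label{cphase}
\varphi_\lambda(x,y)=c_0xy+\frac1\lambda\sum_{|J||J'|\geq1/\lambda}
\theta_{JJ'}\beta_J(x)\beta_{J'}(y).
\end{equation}
The rectangles $J\times J'$ are disjoint, so
$c_0\leq\partial_x\partial_y\varphi_\lambda\leq c_0+8\pi$.

On $X\times X$ we have $e^{i\lambda\varphi_\lambda}=e^{ib}$, where
\[
b=c_0\lambda\sum_{i+j>k}x_iy_j.
\]
Since $0\leq x_i\leq q^{1-i}$, it follows from \eqref{alg} that
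\[
\gamma_X(b)\leq c_0\sum_{i=1}^{k+1}\sum_{j>k-i}q^{k+2-i-j}
\leq2c_0q(k+1)=\frac{k+1}2.
\]
The operator with kernel $1=e^{-ib}e^{i\lambda\varphi_\lambda}$ on
$X\times X$ has norm $|X|$. Therefore
\[
\n{I(\lambda\varphi_\lambda,1_{X\times X})}\geq2^{-k}e^{-(k+1)/2}
\geq\tfrac124^{-k}\geq\tfrac12\lambda^{-\delta}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Let $n=1$. Take \eqref{cphase} with $\delta=1/4$, and put
$\psi_k(x,y)=\lambda\varphi_\lambda(x,y/\lambda)$. By scaling, the operator
$1_{[0,1]}I(\psi_k,1)$ has norm at least $\lambda^{1/4}/2$. Each gap $J'$
occurring in \eqref{cphase} has $\lambda|J'|\geq1$. So the $y$-derivatives
of $H_k=\partial_x\partial_y\psi_k$ are bounded uniformly in $k$. Also
$H_k=c_0$ near $x=0$ and $x=1$.

Define $H(x,y)=H_k(x-k,y)$ for $k\leq x\leq k+1$, and $H=c_0$ for $x\leq1$.
Let $\varphi=\int_0^x\int_0^yH$. On the $k$-th strip, $\varphi$ differs from
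$\psi_k(x-k,y)$ by a function of $x$ plus a function of $y$. Hence
$I(\varphi,1)$ is unbounded.

Now let $n\geq2$. For $s\geq0$ and small $\delta>0$, put
\begin{equation}\label{CMphase}
\varphi(x,y)=x\cdot y+\delta\,\Theta(x)\jp{y}^{-1-s}\cos(x\cdot y).
\end{equation}
The derivative $\partial_x^\alpha\partial_y^\beta$ of the second term is
$O(\delta\jp{y}^{|\alpha|-1-s})$. Thus \eqref{graph} holds, and each
$\partial_y^\beta H(\cdot,y)$ is bounded in $\Lambda^s$ uniformly in $y$.
Take $v\in C_0^\infty(\{|x|<1\})$ with $\int v=1$. Expanding the
exponential, we find
\begin{equation}\label{CMtest}
I(\varphi,1)^*v(y)=-\frac{i\delta}2\jp{y}^{-1-s}+O(\jp{y}^{-2-2s}).
\end{equation}
For $s=n/2-1$ this function is not in $L^2$.
\end{proof}

\begin{rem}\label{weights}
Let $s$ and $\sigma$ be non-integers. Then every inequality in
\eqref{range} is necessary for the class of operators in Theorem
\ref{weighted}. Indeed, take an amplitude in \eqref{T} independent of $x$.
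Boundedness on $L^2_m$ then means that $I=I(\varphi,a)$ maps $L^2_m$ to the
Sobolev space $H^m$, and so $I^*$ maps $C_0^\infty$ into $L^2_{-m}$.

Formula \eqref{CMtest} forces $m>n/2-1-s$. The amplitude
$\Theta(x)\jp{y}^{-\sigma}e^{-ix\cdot y}$ of \cite{CM}, with
$\varphi=x\cdot y$, forces $m>n/2-\sigma$. For the other bounds we use
$W_t(x_1)=\sum_{k\geq0}2^{-kt}\sin(2^kx_1)$, which lies in $\Lambda^t$ but is
nowhere locally in $H^t$. The amplitude $W_\sigma(x_1)$, with
$\var phi=x\cdot y$, forces $m<\sigma$.

Finally, take $\varphi=h(x_1)y_1+x'\cdot y'$ and $a=1$, where $x'$ and $y'$
denote the remaining variables. Then $I$ is a Fourier transform followed by
the change of variable $h$. If $h=\mathrm{id}+\delta W_{1+s}$, some $Iu$
with $u\in\mathcal S$ agrees locally with $h$, which forces $m<1+s$. If
$h^{-1}=\mathrm{id}+\delta W_{1+s}$, some $I^*v$ is the Fourier transform of
a function which agrees locally with $(h^{-1})'$. This forces $m>-s$.
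\end{rem}

\section{Applications}
We turn to the local theory, starting with the oscillatory integrals of
H\"ormander \cite{H2}. Here the smoothness is isotropic, and Lemma
\ref{smooth} alone gives the exact rate of decay.

\begin{theorem}\label{hormander}
Let $r>2$. Let $\varphi\in C^r(\R^{2n})$ be real, let $a\in C^{r-1}(\R^{2n})$
have compact support, and assume \eqref{graph} on $\supp a$. Then
\[
\n{I(\lambda\varphi,a)}\leq C\lambda^{-\min(n/2,\,r-1)}\qquad(\lambda\geq1).
\]
The constant is uniform for bounded families of $\varphi$ and $a$ with
a fixed support and a fixed constant in \eqref{graph}.
\end{theorem}

\begin{proof}
After a partition of unity, we may assume that $\varphi=P+\psi$. Here $P$ is
a quadratic polynomial with invertible mixed Hessian, and $\psi\in C^r$ has
compact support and small second derivatives. Put
$\varphi_\kappa=P+S^x_\kappa S^y_\kappa\psi$ and
$a_\kappa=S^x_\kappa S^y_\kappa a$.

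Let $\kappa\geq\lambda^{1/2}$. We rescale both variables by $\lambda^{-1/2}$
and apply Lemma \ref{smooth} with $\mu=\kappa\lambda^{-1/2}$. This gives
\[
\n{I(\lambda\varphi_\kappa,b)}\leq CA(\kappa/\lambda)^n
\qquad\text{if}\quad|\partial^\alpha b|\leq C_\alpha A\kappa^{|\alpha|}
\ \text{ for all $\alpha$}.
\]
In particular $\n{I(\lambda\varphi_\kappa,a_\kappa)}\leq C\lambda^{-n/2}$
when $\kappa\sim\lambda^{1/2}$.

For $\lambda^{1/2}\leq\kappa\leq\lambda$, the amplitude
$b=e^{i\lambda(\varphi_{2\kappa}-\varphi_\kappa)}a_{2\kappa}-a_\kappa$
satisfies the condition above with $A=\lambda\kappa^{-r}$. Hence
\[
\n{I(\lambda\varphi_{2\kappa},a_{2\kappa})-I(\lambda\varphi_\kappa,a_\kappa)}
\leq C\lambda^{1-n}\kappa^{n-r}.
\]
The sum over these dyadic $\kappa$ is $O(\lambda^{1-r})$ if $r<n$. It is
$O(\lambda^{-n/2})$ if $r\geq n$, because $r>2$. When $\kappa\sim\lambda$,
the kernels $e^{i\lambda\varphi}a$ and $e^{i\lambda\varphi_\kappa}a_\kappa$
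differ by $O(\lambda^{1-r})$. We restrict both variables to a fixed
bounded set, and bound this difference by its Hilbert--Schmidt norm.
\end{proof}

This uniform estimate is best possible. The rate $\lambda^{-n/2}$ is
attained by $x\cdot y$. The phases
$\varphi_\lambda=x\cdot y+\lambda^{-r}\cos(\lambda x\cdot y)$ are locally
bounded in $C^r$ and tend to $x\cdot y$ in $C^2$. If $a\geq0$ is smooth and
supported away from the origin, then
\[
\iint e^{i\lambda\varphi_\lambda}a\,dxdy
=\frac i2\lambda^{1-r}\iint a\,dxdy+o(\lambda^{1-r}).
\]

The argument of Section 2 gives more. When one variable stays in a bounded
set, the Hessian needs no smoothness in the other one. Homogeneity then
lowers the threshold by one dimension.

\begin{theorem}\label{onesided}
Let $Y\subset\R^n$ be measurable. Let $\varphi$ and $a$ be measurable on
$\R^n\times Y$, with $\varphi$ real and $C^1$ in $x$, and with $a=0$ for
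$|x|\geq1$. Assume that, for all $y,y'\in Y$,
\begin{gather*}
\n{\partial_x\varphi(\cdot,y)-\partial_x\varphi(\cdot,y')}_{\Lambda^s}
\leq C|y-y'|,\qquad\n{a(\cdot,y)}_{\Lambda^\sigma}\leq C,\\
|\partial_x\varphi(x,y)-\partial_x\varphi(x,y')|\geq c|y-y'|\qquad(|x|\leq2).
\end{gather*}
Then $I(\varphi,a):L^2(Y)\to L^2(\R^n)$ is bounded in each of the following
cases.
\begin{enumerate}
\item $s>s_n$ and $\sigma>n/2$.
\item $n\geq2$, $s>s_{n-1}$ and $\sigma>(n-1)/2$; the set $Y$ is a cone,
$\varphi$ is positively homogeneous of degree one in $y$, and
$\n{y\cdot\partial_ya(\cdot,y)}_{\Lambda^\sigma}\leq C$.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $k=n$ in case (1) and $k=n-1$ in case (2). We may assume that
$\partial_x\varphi(\cdot,y)$ is bounded for each $y$. In case (1) we
subtract $\varphi(x,y_0)$ to achieve this, and in case (2) it follows from
homogeneity.

\emph{Reduction to a discrete set.}
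In case (1), put $Y_\theta=Y\cap(\theta+\Z^n)$ for $\theta\in[0,1)^n$.

In case (2), a bounded part of $Y$ contributes a Hilbert--Schmidt operator.
After a finite splitting and rotations, we need only consider points
$y=\rho(1,\omega)$ with $\rho\geq1$, $\omega\in\R^{n-1}$ and $|\omega|\leq1$.
We call $\{2^j\leq\rho<2^{j+1}\}$ the $j$-th shell. In this shell, let
$Y_\theta$ consist of the points of $Y$ with
\[
\rho\in\theta_1+\Z,\qquad2^j\omega\in\theta'+\Z^{n-1},
\qquad\theta=(\theta_1,\theta')\in[0,1)^n.
\]

In both cases $Y_\theta$ is $1$-separated. Moreover, $dy$ is the average
over $\theta$ of the counting measures on $Y_\theta$, with weights between
$1$ and $2^{n-1}$. By Minkowski's inequality, it suffices to prove a uniform
bound for counting measure on a finite subset $Y'$ of some $Y_\theta$.

\emph{The recursion.}
Put $\varphi_\mu=S^x_\mu\varphi$, $a_\mu=S^x_\mu a$ and
\[
A_\mu=\n{I(\varphi_\mu,\Theta(x)a_\mu)}+\n{I(\varphi_\mu,\Theta(x))}.
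\]
For $\mu\geq\mu_0$, the phase $\varphi_\mu$ satisfies \eqref{bilip} for
$|x|\leq2$. Let $U$ be either operator in $A_\mu$. As in \eqref{ibp}, the
matrix of $U^*U$ is $O((1+|y-y'|/\mu)^{-N})$ for all $N$. Thus
$A_{\mu_0}\leq C$. With $R,M,L$ as in the proof of Theorem \ref{global},
Lemma \ref{local} again gives \eqref{cubes}.

Let $\e=P^x_{2\mu}\varphi$ and $d=P^x_{2\mu}a$. Then $|d|\leq C\mu^{-\sigma}$.
By \eqref{bern}, $\e$ is Lipschitz in $y$ with constant
$\delta=C\mu^{-1-s}$. Let $B$ be the intersection of $Y'$ with a cube of
side $L$, and pick $y_B\in B$. We shall show that
\begin{equation}\label{discrete}
\gamma_B\big(\e-\e(\cdot,y_B)\big)\leq C\delta L^{1+s_k}\log^2L,\qquad
\gamma_B(d)\leq C\mu^{-\sigma}L^{k/2}\log L.
\end{equation}
Since $s>s_k$ and $\sigma>k/2$, both quantities are $O(\mu^{-\eta})$ when
$\eta$ is small. As before, this gives
$A_{2\mu}\leq(1+C\mu^{-\eta})A_\mu+C\mu^{-1}$. So $A_\mu\leq C$, and the
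theorem follows on letting $\mu\to\infty$.

\emph{Proof of \eqref{discrete}.}
Let $Z\subset\R^k$ be $1$-separated and lie within distance $CL$ of a point
$z_0$. Suppose that $f(x,z)$ is $\delta$-Lipschitz in $z\in Z\cup\{z_0\}$.
We claim that
\begin{equation}\label{chain}
\gamma_Z\big(f-f(\cdot,z_0)\big)\leq C\delta L^{1+s_k}\log L.
\end{equation}
Choose a point of $Z$ in each dyadic cube which meets $Z$. Let $\pi_iz$ be
the point chosen in the cube of side $2^i$ containing $z$. Then $\pi_iz=z$
when $2^i\sqrt k<1$. At the first $i$ with $2^i>L$, we set $\pi_iz=z_0$
instead. The difference $f(x,\pi_iz)-f(x,\pi_{i+1}z)$ is $O(\delta2^i)$,
and it is independent of $z$ on each of $O((L/2^i)^k)$ cubes. By Lemma
\ref{schur} (1), its multiplier norm is at most $C\delta2^i(L/2^i)^{k/2}$.
Summation over $i$ proves \eqref{chain}.

In case (1), \eqref{discrete} follows from \eqref{chain} and Lemma
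\ref{schur} (1).

In case (2), write $\e=\rho\,g(x,\omega)$. Then $|g|\leq2\delta$, and $g$ is
$\delta$-Lipschitz in $\omega$. With $y_B=\rho_B(1,\omega_B)$, we have
\[
\e(x,y)-\e(x,y_B)=(\rho-\rho_B)\,g(x,\omega_B)
+\rho\,\big(g(x,\omega)-g(x,\omega_B)\big).
\]
The first term has multiplier norm $O(L\delta)$. The set $B$ meets
$O(\log L)$ shells. In the $j$-th shell, $z=2^j\omega$ runs over a
$1$-separated subset of $\R^{n-1}$ within distance $CL$ of $2^j\omega_B$.
The proof of \eqref{chain} applies to $f=2^jg$, regarded as a function of
$z$, and the remaining factor $\rho/2^j$ is bounded. This proves the first
bound in \eqref{discrete}.

For the second bound, we write in the $j$-th shell
\[
d(x,\rho,\omega)=d(x,2^j,\omega)
+\int_{2^j}^{2^{j+1}}1_{\{t<\rho\}}\,\partial_\rho d(x,t,\omega)\,dt.
\]
Here $|\partial_\rho d|\leq C\mu^{-\sigma}2^{-j}$, and $\omega$ takes
$O(L^{n-1})$ values. Lemma \ref{schur} (1) and \eqref{alg} complete the
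proof.
\end{proof}

We deduce the theorem of Eskin and H\"ormander for phases of finite
smoothness.

\begin{cor}\label{eskin}
Let $n\geq2$ and $r>\max(2,(n+1)/2)$. Let
$\varphi\in C^r(\R^n\times(\R^n\setminus0))$ be real and positively
homogeneous of degree one in $\xi$, with
$\det\partial_x\partial_\xi\varphi\neq0$. If $a\in S^0_{1,0}$ has compact
support in $x$, then
\[
u\longmapsto\int e^{i\varphi(x,\xi)}a(x,\xi)\hat u(\xi)\,d\xi
\]
is bounded on $L^2(\R^n)$.
\end{cor}

\begin{proof}
By a partition of unity, we may confine $x$ to a small ball and $\xi$ to a
narrow convex cone. We may also assume that
$\partial_x\partial_\xi\varphi$ is close to a constant invertible matrix on
the product of the tripled ball with this cone. Rescale $x$, and multiply
$\varphi$ by a cut-off in $x$ which equals $1$ on the doubled ball. Then
Theorem \ref{onesided} (2) applies with $s=r-2$.
\end{proof}

In Theorem \ref{onesided} (1), the value $s=s_n$ is excluded by the examples
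in the proof of Theorem \ref{sharp}. For $n\geq4$, the number $(n+1)/2$ in
Corollary \ref{eskin} cannot be lowered either, in the sense of bounds
uniform over bounded families. To see this, let $r>2$ and take
\[
\varphi_\lambda(x,\xi)=x\cdot\xi
+\lambda^{-r}|\xi|\cos(\lambda x\cdot\xi/|\xi|).
\]
These phases are locally bounded in $C^r$ and tend to $x\cdot\xi$ in $C^2$.
Let $v\in C_0^\infty$ with $\int v=1$. As in \eqref{CMtest}, we have
$|I(\varphi_\lambda,1)^*v(\xi)|\geq c\lambda^{1-r}$ on the shell
$\big||\xi|-\lambda\big|\leq c$. So the norm is at least
$c\lambda^{(n+1)/2-r}$. We leave open the limiting case $r=(n+1)/2$ of the
corollary.

\end{document}
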